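\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Symmetrization in the Izergin--Korepin model]{A short proof of the symmetrization formula for the Izergin--Korepin 19-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbali, Guo and Wheeler expressed the rational symmetric functions $F_S$ of the Izergin--Korepin model as sums over $2$-permutations. Their proof combines a uniqueness theorem with a computer-assisted verification. We derive the formula directly and by hand.
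\begin{enumerate}
\item We diagonalize one column operator, without computing its eigenvectors. Three exchange relations, evaluated at the zeros of the eigenvalues, then give the form of the other two column operators.
\item Multiplying out the columns yields the formula up to a constant, which is fixed by one frozen configuration.
\item The same argument yields a basis in which the column operators are symmetric in the rows of the lattice.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Borodin \cite{Bor17} introduced rational symmetric functions as partition functions of the higher-spin six-vertex model, and wrote them as sums of factorized terms over the symmetric group. Garbali, Guo and Wheeler \cite{GGW24} developed the corresponding theory for the nineteen-vertex model of Izergin and Korepin \cite{IK81}, which is attached to $\mathcal{U}_q(A^{(2)}_2)$. The hardest result of their paper is a symmetrization formula for the functions $F_S$, in which permutations are replaced by $2$-permutations.

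The only proof that we know of is the original one \cite[Sections 3.7--3.8]{GGW24}. It first characterizes $F_S$ by exchange relations and by interpolation at $2N+1$ points, where $N$ is the number of rows. It then introduces three \emph{twisted column operators}, found by computer experiment. Their exchange relations are reduced to the cases $N\leq 4$ and checked by computer. Finally, a product of these operators is shown to have each of the characterizing properties, and is expanded.

\subsection{Goal of present work}

We prove the same formula, in full generality, from the column operators of the lattice itself. The only result taken from the literature is the Yang--Baxter equation of \cite{IK81}. The proof uses no uniqueness theorem, interpolation or computer calculation, and the scattering factors are derived in the course of it.

\subsection{Symmetrization identity}

Throughout, $q$, $x_1,\dots,x_N$ and $\bm z=(z_1,z_2,\dots)$ are indeterminates. We keep the notation of \cite{GGW24}.

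\begin{defn}
A $2$-string is a finitely supported sequence $S=(S_1,S_2,\dots)$ with entries in $\{0,1,2\}$; we put $|S|=\sum_k S_k$. The set $\mathfrak M_2(N,S)$ of $2$-permutation matrices consists of the $N\times\infty$ matrices $\sigma$ of non-negative integers whose rows $\sigma(1),\dots,\sigma(N)$ each sum to $2$ and whose column sums are $S_1,S_2,\dots$.
\end{defn}

For $|S|=2N$, the function $F_S$ is the partition function
\begin{equation}\label{F-picture}
F_S(x_1,\dots,x_N;\bm z)=
\begin{tikzpicture}[scale=0.6,baseline=1.1cm,>=stealth]
\foreach \y in {1,2,3}{
\draw[lightgray,line width=1.2pt,->] (0,\y) -- (6,\y);
\node[left] at (0,\y) {$2$};
\node[right] at (6,\y) {$0$};}
\foreach \x in {1,...,5}{
\draw[lightgray,line width=1.2pt,->] (\x,0) -- (\x,4);
\node[below] at (\x,0) {$0$};}
\foreach \x in {1,2,3}{
\node[above] at (\x,4) {$S_{\x}$};
\node[below] at (\x,-0.8) {$z_{\x}$};}
\node[above] at (4.5,4) {$\cdots$};
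\node[below] at (4.5,-0.8) {$\cdots$};
\node[left] at (-0.8,1) {$x_1\to$};
\node[left] at (-1.5,2.15) {$\vdots$};
\node[left] at (-0.8,3) {$x_N\to$};
\end{tikzpicture}
\end{equation}
with the vertex weights recalled in Section \ref{ssec:weights}. Each row of a $2$-permutation matrix has the form $e_k+e_\ell$ with $k\leq\ell$, where $e_k$ is the $k$-th unit vector. For two such rows
\[
U=e_k+e_\ell,\qquad V=e_m+e_n,\qquad k\leq \ell,\quad m\leq n,
\]
define the scattering factor $\Delta_{U,V}(x,y;\bm z)$ by the following table.
\begin{equation}\label{Delta}
\renewcommand{\arraystretch}{2.4}
\begin{array}{lll}
\text{(i)} & \ell<m &
\dfrac{(y-q^2x)(y-q^3x)}{(y-x)(y-qx)}\\
\text{(ii)} & k<\ell=m<n &
\dfrac{(y-q^2x)\big((1+q^2)xy-q^2yz_\ell-q^3xz_\ell\big)}{q(1-q)(y-x)^2z_\ell}\\
\text{(iii)} & k<m\leq n<\ell &
\dfrac{(y-q^2x)(q^2y-x)}{(y-x)^2}\\
\text{(iv)} & k<m<\ell<n &
\dfrac{(y-q^2x)^2(x-qy)}{(y-x)^2(y-qx)}\\
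\text{(v)} & k=m<\ell<n &
\dfrac{(q^2x-y)\big((1+q^2)xy-q^3(x+y)z_k\big)}{q(1-q)(y-x)(y-qx)z_k}\\
\text{(vi)} & k<m<\ell=n &
\dfrac{(q^2x-y)\big((1+q^2)xy-q^2(x+y)z_\ell\big)}{(1-q)(y-x)(y-qx)z_\ell}\\
\text{(vii)} & k=m<\ell=n &
\dfrac{\big((1+q^2)xy-q^3(x+y)z_k\big)\big((1+q^2)xy-q^2(x+y)z_\ell\big)}{q(1-q)^2(y-qx)(x-qy)z_kz_\ell}
\end{array}
\end{equation}
Since column sums are at most $2$, no three of $k,\ell,m,n$ coincide. The table therefore covers all cases with $(k,\ell)\leq(m,n)$ in lexicographic order. In the other cases one sets $\Delta_{U,V}(x,y;\bm z)=\Delta_{V,U}(y,x;\bm z)$.

\begin{thm}[{\cite[Sections 1.8 and 3.8.4]{GGW24}}]\label{thm:main}
For every $N\geq1$ and every $2$-string $S$ with $|S|=2N$,
\begin{equation}\label{main}
F_S(x_1,\dots,x_N;\bm z)=\sum_{\sigma\in\mathfrak M_2(N,S)}\ \prod_{1\leq i<j\leq N}\Delta_{\sigma(i),\sigma(j)}(x_i,x_j;\bm z)\prod_{i=1}^N F_{\sigma(i)}(x_i;\bm z),
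\end{equation}
where the one-row functions $F_{\sigma(i)}$ are given explicitly by \eqref{one-row}.
\end{thm}

\subsection{Method and earlier work}

We assign the parameters $x_i/q$ and $x_i$ to the two paths that enter row $i$. In an eigenbasis of the column with top state $0$, the other columns are built from operators $E_u$, each of which removes one parameter $u$. The $E_u$ commute up to explicit scalars, so every term in the expansion of $F_S$ is a known multiple of a single matrix element. For this reason neither the eigenvectors nor the entries of the $E_u$ have to be computed.

Several ingredients come from earlier work. Diagonalizing an entry of the monodromy matrix is the idea behind the $F$-basis of Maillet and Sanchez de Santos \cite{MS96}. That basis was used to obtain sums over permutations in \cite{Ovc10,WZ16}, and it motivated the twisted columns of \cite{GGW24}. Our expansion of a product of columns is of the same kind as theirs. Closest to our Section \ref{sec:eigen} is the work of Qiao et al.\ \cite{Q+17}. They construct such an eigenbasis for the Izergin--Korepin model, using the zeros of the vacuum eigenvalue, and compute the action of monodromy matrix entries on it. They obtain recursions for Bethe states, rather than \eqref{main}.

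The $E_u$ play the role of Drinfeld currents \cite{Dri88}. Indeed, after $q\mapsto-q$, our relation \eqref{EE} has the form of the quadratic current relation of $\mathcal U_q(A_2^{(2)})$ in \cite[Section 2.1]{KS10}. The extraction of currents from a monodromy matrix goes back to \cite{DF93}; see \cite{Sha10} for this algebra, and \cite{MY14} for the way currents act between eigenspaces in the untwisted setting. The sum in Proposition \ref{prop:expand} has the shape of a coordinate Bethe wavefunction \cite{BNW89,LS99}. The freezing argument that fixes the constant is Korepin's \cite{Kor82}, and also appears in \cite{GGW24}. We assume no result from these papers.

\subsection{About the layout of this paper}

Section \ref{sec:model} recalls the model and the exchange relations of its columns. Section \ref{sec:eigen} contains the main step, Proposition \ref{prop:E}, and Section \ref{sec:sym} deduces Theorem \ref{thm:main} from it. Section \ref{sec:basis}, which is not needed for the theorem, gives the symmetric form of the columns. Appendix \ref{app} matches the weights with the standard $R$-matrix.

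\section{The nineteen-vertex model and basic relations}\label{sec:model}

We list the weights in Section \ref{ssec:weights}, and pass to column operators in Section \ref{ssec:columns}. This material is standard.

\subsection{$R$-matrix and vertices}\label{ssec:weights}

Consider a vertex with horizontal parameter $x$ and vertical parameter $z$, whose bottom, left, top and right edges carry the states $i,j,k,\ell\in\{0,1,2\}$. Its weight $W=W_{z/x}(i,j;k,\ell)$ is zero unless $i+j=k+\ell$. We have $W(0,0;0,0)=W(2,2;2,2)=1$ and
\begin{align*}
W(1,0;1,0)=W(2,1;2,1)&=\frac{q^2(x-z)}{x-q^2z}, &
W(1,0;0,1)=W(2,1;1,2)&=\frac{(1-q^2)x}{x-q^2z},\\
W(0,1;1,0)=W(1,2;2,1)&=\frac{(1-q^2)z}{x-q^2z}, &
W(0,1;0,1)=W(1,2;1,2)&=\frac{x-z}{x-q^2z}.
\end{align*}
The other nine weights are $W=\widetilde W/\big((x-q^2z)(x-q^3z)\big)$, where
\begin{align*}
\widetilde W(2,0;2,0)&=q^4(x-z)(x-qz), &
\widetilde W(2,0;0,2)&=(1-q^2)x\big((1+q)x-q(1+q^2)z\big),\\
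\widetilde W(1,1;2,0)&=-q^4(1+q)(x-z)z, &
\widetilde W(1,1;0,2)&=(1+q)x(x-z),\\
\widetilde W(0,2;0,2)&=(x-z)(x-qz), &
\widetilde W(0,2;2,0)&=(1-q^2)z\big((1+q^2)x-q^2(1+q)z\big),\\
\widetilde W(2,0;1,1)&=-q(1-q)(1-q^2)x(x-z), &
\widetilde W(0,2;1,1)&=q(1-q)(1-q^2)(x-z)z,
\end{align*}
and $\widetilde W(1,1;1,1)=-qx^2+(1+q)(1-q^2+q^4)xz-q^4z^2$.

Let $R(z/x)$ be the $9\times 9$ matrix with entries $\bra{j,i}R(z/x)\ket{\ell,k}=W_{z/x}(i,j;k,\ell)$. It is the Izergin--Korepin solution \cite{IK81,Jim86} of the Yang--Baxter equation
\begin{equation}\label{YBE}
R_{ab}(y/x)R_{ac}(z/x)R_{bc}(z/y)=R_{bc}(z/y)R_{ac}(z/x)R_{ab}(y/x),
\end{equation}
written in the gauge of \cite{GGW24} (see Appendix \ref{app}).

For $N=1$ the lattice \eqref{F-picture} has only one configuration. Abbreviating $W_j=W_{z_j/x}$, we get
\begin{equation}\label{one-row}
F_{e_k+e_\ell}(x;\bm z)=\prod_{j<k}W_j(0,2;0,2)\times
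\begin{cases}
W_k(0,2;2,0), & k=\ell,\\[4pt]
W_k(0,2;1,1)\,W_\ell(0,1;1,0)\prod_{k<j<\ell}W_j(0,1;0,1), & k<\ell.
\end{cases}
\end{equation}

\subsection{Column operators and exchange relations}\label{ssec:columns}

For $k\in\{0,1,2\}$, let $T_k(z)$ be the matrix of a single column with bottom state $0$ and top state $k$. Its entries are indexed by the left and right states $\bm m,\bm n\in\{0,1,2\}^N$. By conservation, the vertical edge above row $i$ must carry the state $c_i=\sum_{r\leq i}(m_r-n_r)$. Hence
\begin{equation}\label{T-def}
\bra{\bm m}T_k(z)\ket{\bm n}=\prod_{i=1}^N W_{z/x_i}(c_{i-1},m_i;c_i,n_i)
\end{equation}
if all $c_i$ lie in $\{0,1,2\}$ and $c_N=k$, and the entry is zero otherwise. If $S_k=0$ for all $k>L$, then \eqref{F-picture} reads
\begin{equation}\label{F-columns}
F_S(x_1,\dots,x_N;\bm z)=\bra{2^N}T_{S_1}(z_1)\cdots T_{S_L}(z_L)\ket{0^N}.
\end{equation}

\begin{prop}
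For $k,\ell\in\{0,1,2\}$,
\begin{equation}\label{RTT}
T_k(z)T_\ell(y)=\sum_{i,j}W_{z/y}(i,j;k,\ell)\,T_j(y)T_i(z).
\end{equation}
\end{prop}

\begin{proof}
Put $M_b(y)=R_{1b}(y/x_1)\cdots R_{Nb}(y/x_N)$, whose $(0,k)$ entry in the space $b$ is $T_k(y)$. Applying \eqref{YBE} once in each row gives $R_{bc}(z/y)M_c(z)M_b(y)=M_b(y)M_c(z)R_{bc}(z/y)$. Take the entry between $\bra{0,0}$ and $\ket{\ell,k}$ in the spaces $b,c$, and use $\bra{0,0}R_{bc}=\bra{0,0}$.
\end{proof}

Write $A,B,C$ for $T_0,T_1,T_2$. The case $(k,\ell)=(0,0)$ says that $A(z)$ and $A(y)$ commute. We need only three more cases, namely $(1,0)$, $(2,0)$ and $(0,2)$:
\begin{align}
(y-q^2z)B(z)A(y)&=q^2(y-z)A(y)B(z)+(1-q^2)zB(y)A(z),\label{BA}\\[4pt]
(y-q^2z)(y-q^3z)C(z)A(y)&=(\ast)\,A(y)C(z)-q^4(1+q)(y-z)zB(y)B(z)\notag\\
&\qquad+(1-q^2)z\big((1+q^2)y-q^2(1+q)z\big)C(y)A(z),\label{CA}\\[4pt]
(y-q^2z)(y-q^3z)A(z)C(y)&=(\ast)\,A(y)C(z)+(1+q)y(y-z)B(y)B(z)\notag\\
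&\qquad+(y-z)(y-qz)C(y)A(z).\label{AC}
\end{align}
Each $(\ast)$ is a polynomial in $y,z$ whose value will not matter.

\section{Column operators in an eigenbasis}\label{sec:eigen}

After fixing notation in Section \ref{ssec:aux}, we diagonalize $A(z)$ in Section \ref{ssec:diag} and find the form of $B(z)$ and $C(z)$ in Section \ref{ssec:E}.

\subsection{Auxiliary definitions}\label{ssec:aux}

Let $\K=\mathbb Q(q,x_1,\dots,x_N)$, and consider the ordered alphabet
\[
\X=\{x_1/q\prec x_1\prec x_2/q\prec x_2\prec\dots\prec x_N/q\prec x_N\}.
\]
We identify a state $\bm m\in\{0,1,2\}^N$ with the subset $I=\{x_i:m_i\geq1\}\cup\{x_i/q:m_i=2\}$ of $\X$, and call subsets of this form \emph{admissible}. Thus $|I|=\sum_i m_i$, and the states $0^N$ and $2^N$ become $\varnothing$ and $\X$. The letters $I,J$ always denote admissible sets. Put
\begin{equation}\label{ab}
a_u(z)=\frac{u-z}{u-q^2z},\qquad b_u(z)=\frac{(1-q^2)z}{u-q^2z},\qquad \alpha_I(z)=\prod_{u\in I}a_u(z),
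\end{equation}
\begin{equation}\label{zeta}
\zeta(u,v)=\frac{u-qv}{a_v(u)}=\frac{(v-q^2u)(u-qv)}{v-u},\qquad
\xi(u,v;z)=\frac{q^2(u+v)z-(1+q^2)uv}{(1-q)z}.
\end{equation}
Note that $b_u(u)=1$ and that $\xi$ is symmetric in $u,v$. No ratio of two elements of $\X$ equals $q^2$, so for $u\in\X$,
\begin{equation}\label{zeros}
\alpha_I(u)\ \text{is finite, and vanishes exactly when}\ u\in I.
\end{equation}
For distinct $u,v\in\X$, the factor $\zeta(u,v)$ vanishes only if $(u,v)=(x_i,x_i/q)$ for some $i$. In particular, $\zeta(u,v)\neq0$ whenever $u\prec v$.

\subsection{Diagonalization of $A(z)$}\label{ssec:diag}

\begin{lem}
There is a unitriangular matrix $P$ over $\K$, block diagonal with respect to $|I|$, such that $P^{-1}A(z)P$ is diagonal with entries $\alpha_I(z)$.
\end{lem}

\begin{proof}
The conditions $c_i\geq 0$ and $c_N=0$ in \eqref{T-def} make $A(z)$ triangular in lexicographic order, and block diagonal with respect to $|I|$. Since $W_{z/x}(0,1;0,1)=a_x(z)$ and $W_{z/x}(0,2;0,2)=a_{x/q}(z)a_x(z)$, its diagonal entries are the $\alpha_I(z)$. By \eqref{zeros} these are distinct rational functions. Choose $z_0\in\K$ such that $A(z_0)$ is defined and has distinct diagonal entries. Then $A(z_0)$ is diagonalized by a matrix $P$ of the stated shape. As $A(z)$ commutes with $A(z_0)$, the matrix $P^{-1}A(z)P$ is diagonal too. Conjugation by $P$ does not change the diagonal of $A(z)$.
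\end{proof}

\emph{From now on $T_k(z)$ stands for $P^{-1}T_k(z)P$}, and likewise for $A,B,C$. The exchange relations are unchanged. So is \eqref{F-columns}, because $\varnothing$ and $\X$ each form a block of size one. It remains true that $\bra IT_k(z)\ket J=0$ unless $|I|=|J|+k$. The only possible poles of the entries are still $z=x_i/q^2$ and $z=x_i/q^3$, so they may be evaluated at any point of $\X$.

\subsection{The operators $B(z)$ and $C(z)$}\label{ssec:E}

\begin{prop}\label{prop:E}
There are matrices $E_u$ over $\K$, for $u\in\X$, such that $\bra IE_u\ket J=0$ unless $I=J\sqcup\{u\}$, and
\begin{align}
A(z)E_u&=a_u(z)E_uA(z),\label{AE}\\
B(z)&=\sum_{u\in\X}b_u(z)E_uA(z),\label{BE}\\
C(z)&=\sum_{u\prec v}\frac{\xi(u,v;z)}{\zeta(u,v)}\,b_u(z)b_v(z)E_uE_vA(z),\label{CE}\\
\zeta(u,v)E_vE_u&=\zeta(v,u)E_uE_v\qquad(u\neq v).\label{EE}
\end{align}
\end{prop}

\begin{proof}
We take the $(I,J)$ entry of each of \eqref{BA}--\eqref{AC}, set $y=u$ with $u\in I\setminus J$, and divide by $\alpha_J(u)\alpha_J(z)$. By \eqref{zeros} this division is allowed, and every term that begins with $A(y)$ disappears.

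\smallskip
\emph{Step 1: the operator $B$.} Let $|I|=|J|+1$ and put $\beta(z)=\bra IB(z)\ket J/\alpha_J(z)$. Relation \eqref{BA} gives
\[
\beta(z)=\beta(u)\,b_u(z)\qquad\text{for every } u\in I\setminus J.
\]
The functions $b_u$ have different poles for different $u$. Hence $\beta=0$ unless $I\setminus J$ is a single point $u$, that is, unless $I=J\sqcup\{u\}$. In that case define $\bra IE_u\ket J=\beta(u)$, and let all other entries of $E_u$ be zero. This gives \eqref{BE}, and \eqref{AE} holds because $\alpha_{J\sqcup\{u\}}=a_u\alpha_J$.

\smallskip
\emph{Step 2: the operator $C$.} Let $|I|=|J|+2$, take any distinct $u,v\in I\setminus J$, and put
\[
\gamma(z)=\bra IC(z)\ket J/\alpha_J(z),\qquad \rho=\bra IE_uE_v\ket J.
\]
We claim that
\begin{equation}\label{key}
\zeta(u,v)\,\gamma(z)=\xi(u,v;z)\,b_u(z)b_v(z)\,\rho.
\end{equation}
By Step 1,
\[
B(y)B(z)=\sum_{s,t\in\X}b_s(y)a_t(y)b_t(z)\,E_sE_tA(y)A(z).
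\]
Only $\{s,t\}=\{u,v\}$ can contribute to the $(I,J)$ entry, and at $y=u$ the term with $t=u$ vanishes. Therefore
\[
\bra IB(u)B(z)\ket J=a_v(u)b_v(z)\,\rho\,\alpha_J(u)\alpha_J(z).
\]
In \eqref{AC} we also set $z=v$, which kills the left hand side because $v\in I$. After cancelling $u-v$, what remains is $0=(1+q)u\,a_v(u)\rho+(u-qv)\gamma(u)$, or
\begin{equation}\label{gamma-u}
\zeta(u,v)\gamma(u)=-(1+q)u\rho.
\end{equation}
Relation \eqref{CA} becomes
\begin{multline*}
(u-q^2z)(u-q^3z)\gamma(z)=-q^4(1+q)(u-z)z\,a_v(u)b_v(z)\rho\\
+(1-q^2)z\big((1+q^2)u-q^2(1+q)z\big)\gamma(u).
\end{multline*}
Multiply this by $\zeta(u,v)$, and use \eqref{gamma-u} and $(1-q^2)z=(v-q^2z)b_v(z)$. We obtain
\[
(u-q^2z)(u-q^3z)\,\zeta(u,v)\gamma(z)=-(1+q)\,b_v(z)\,\rho\,Q(z),
\]
where
\begin{align*}
Q(z)&=q^4z(u-z)(u-qv)+u(v-q^2z)\big((1+q^2)u-q^2(1+q)z\big)\\
&=(1+q^2)u^2v-\big(q^2u^2+(q^2+q^3+q^5)uv\big)z+q^5(u+v)z^2\\
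&=(u-q^3z)\big((1+q^2)uv-q^2(u+v)z\big).
\end{align*}
Thus $Q(z)=-(1-q)z(u-q^3z)\,\xi(u,v;z)$, and \eqref{key} follows.

\smallskip
\emph{Step 3: conclusion.} Choose $u\prec v$ in \eqref{key}, so that $\zeta(u,v)\neq0$. If $I\neq J\sqcup\{u,v\}$, then $\rho=0$, so $\gamma=0$, and the $(I,J)$ entries of both sides of \eqref{CE} vanish. If $I=J\sqcup\{u,v\}$, then \eqref{key} is the $(I,J)$ entry of \eqref{CE}. Finally, the non-zero function $\xi(u,v;z)b_u(z)b_v(z)$ is symmetric in $u,v$. Comparing \eqref{key} for $(u,v)$ and for $(v,u)$ gives \eqref{EE}.
\end{proof}

\section{Symmetrization formula}\label{sec:sym}

In Section \ref{ssec:expand} we multiply out the columns. Section \ref{ssec:rows} collects the resulting factors row by row, and Section \ref{ssec:proof} finishes the proof.

\subsection{Expansion of the product of columns}\label{ssec:expand}

\begin{lem}\label{lem:order}
For each $I$ there is $\lambda_I\in\K$ such that, for every ordering $(w_1,\dots,w_r)$ of $I$,
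\[
\bra IE_{w_1}\cdots E_{w_r}\ket\varnothing=\lambda_I\prod_{1\leq i<j\leq r}\zeta(w_i,w_j).
\]
\end{lem}

\begin{proof}
For the increasing ordering the product is non-zero, and we use it to define $\lambda_I$. Any other ordering is reached from this one by repeatedly replacing an adjacent pair $u\prec v$ by $v,u$. By \eqref{EE}, each such move multiplies both sides by $\zeta(v,u)/\zeta(u,v)$.
\end{proof}

For $k,\ell\geq1$, define
\[
\phi_k(u)=b_u(z_k)\prod_{j<k}a_u(z_j),\qquad
\theta_{k,\ell}(u,v)=\begin{cases}\zeta(u,v),&k<\ell,\\ \xi(u,v;z_k),&k=\ell,\\ \zeta(v,u),&k>\ell.\end{cases}
\]
Note that $\theta_{k,\ell}(u,v)=\theta_{\ell,k}(v,u)$.

\begin{prop}\label{prop:expand}
For every $2$-string $S$ with $|S|=2N$,
\begin{equation}\label{bethe}
F_S(x_1,\dots,x_N;\bm z)=\lambda_\X\sum_p\ \prod_{u\prec v}\theta_{p(u),p(v)}(u,v)\prod_{u\in\X}\phi_{p(u)}(u),
\end{equation}
where the sum is over maps $p:\X\to\mathbb Z_{>0}$ that take each value $k$ exactly $S_k$ times.
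\end{prop}

\begin{proof}
Substitute \eqref{BE} and \eqref{CE} into \eqref{F-columns} and expand. A term can be non-zero only if it contains each $E_u$ exactly once; let $p(u)$ be the column that supplies $E_u$. Move each $A(z_j)$ to the right by \eqref{AE}, until it acts as the identity on $\ket\varnothing$. It passes exactly those $E_u$ with $p(u)>j$. Together with the coefficients $b_u(z_{p(u)})$, this produces $\prod_u\phi_{p(u)}(u)$.

By Lemma \ref{lem:order}, the remaining word in the $E_u$ contributes $\lambda_\X$ times a factor $\zeta(u,v)$ for each pair in which $E_u$ stands to the left of $E_v$. If both come from the same column $k$, the coefficient in \eqref{CE} replaces this factor by $\xi(u,v;z_k)$.
\end{proof}

\subsection{One-row functions and scattering factors}\label{ssec:rows}

Let
\[
\Omega(x,y)=q^{-1}(y-q^2x)(x-q^2y)(y-qx)(x-qy)=\Omega(y,x).
\]

\begin{lem}\label{lem:rows}
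\textup{(a)} The product $\theta_{k,\ell}(x/q,x)\,\phi_k(x/q)\phi_\ell(x)$ is zero if $k>\ell$, and equals $-(1+q)x\,F_{e_k+e_\ell}(x;\bm z)$ if $k\leq\ell$.

\textup{(b)} Let $k\leq\ell$ and $m\leq n$, with no three of these four indices equal. Then
\begin{equation}\label{four}
\theta_{k,m}(x/q,y/q)\,\theta_{k,n}(x/q,y)\,\theta_{\ell,m}(x,y/q)\,\theta_{\ell,n}(x,y)=\Omega(x,y)\,\Delta_{e_k+e_\ell,\,e_m+e_n}(x,y;\bm z).
\end{equation}
\end{lem}

\begin{proof}
(a) We have $\zeta(x,x/q)=0$, which settles the case $k>\ell$, and $\zeta(x/q,x)=-(1-q^2)x$. The other cases follow from \eqref{one-row}, since the weights $W=W_{z/x}$ are
\begin{gather*}
W(0,1;0,1)=a_x(z),\qquad W(0,1;1,0)=b_x(z),\qquad W(0,2;0,2)=a_{x/q}(z)a_x(z),\\
W(0,2;1,1)=(1-q)b_{x/q}(z)a_x(z),\qquad W(0,2;2,0)=-\frac{\xi(x/q,x;z)}{(1+q)x}\,b_{x/q}(z)b_x(z).
\end{gather*}

(b) Both sides are invariant under $(x,k,\ell)\leftrightarrow(y,m,n)$, so it is enough to treat the cases in \eqref{Delta}. From \eqref{zeta}, we have $\zeta(x/q,y/q)=q^{-1}\zeta(x,y)$ and
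\begin{gather*}
\zeta(x/q,y)=\frac{(y-qx)(x-q^2y)}{qy-x},\qquad
\zeta(x,y/q)=\frac{(y-q^3x)(x-y)}{y-qx},\\
\xi(x/q,y/q;z)=\frac{q^3(x+y)z-(1+q^2)xy}{q^2(1-q)z},\qquad
\xi(x,y/q;z)=\frac{q^3xz+q^2yz-(1+q^2)xy}{q(1-q)z}.
\end{gather*}
Let $\Theta$ be the left hand side of \eqref{four}. In all seven cases $k<n$, so its second factor is $\zeta(x/q,y)$.

In cases (i) and (ii) we also have $k<m$ and $\ell<n$. Hence
\[
\frac{\Theta}{\Omega}=\frac{\zeta(x,y)^2\,\zeta(x/q,y)}{q\,\Omega}\,\theta_{\ell,m}(x,y/q)=-\frac{y-q^2x}{(y-x)^2}\,\theta_{\ell,m}(x,y/q).
\]
The last factor is $\zeta(x,y/q)$ in case (i) and $\xi(x,y/q;z_\ell)$ in case (ii), as required.

In cases (iii)--(vii) we have $m<\ell$. Since $\zeta(x/q,y)\zeta(y/q,x)=(x-q^2y)(y-q^2x)$,
\[
\frac{\Theta}{\Omega}=\frac{q\,\theta_{k,m}(x/q,y/q)\,\theta_{\ell,n}(x,y)}{(y-qx)(x-qy)}.
\]
In these five cases the numerator is, respectively,
\begin{gather*}
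\zeta(x,y)\zeta(y,x),\qquad \zeta(x,y)^2,\qquad q\,\xi(x/q,y/q;z_k)\zeta(x,y),\\
\zeta(x,y)\xi(x,y;z_\ell),\qquad q\,\xi(x/q,y/q;z_k)\xi(x,y;z_\ell).
\end{gather*}
Cancelling common linear factors gives entries (iii)--(vii) of \eqref{Delta}.
\end{proof}

\subsection{Proof of the symmetrization formula}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rows}(a), a map $p$ contributes to \eqref{bethe} only if $p(x_i/q)\leq p(x_i)$ for all $i$. These maps are in bijection with $\mathfrak M_2(N,S)$, via $\sigma(i)=e_{p(x_i/q)}+e_{p(x_i)}$. Apply part (a) of the lemma to each row and part (b) to each pair of rows. Writing $\Sigma_S$ for the right hand side of \eqref{main}, we find
\[
F_S=\kappa\,\Sigma_S,\qquad \kappa=\lambda_\X\prod_{i=1}^N\big(-(1+q)x_i\big)\prod_{i<j}\Omega(x_i,x_j).
\]
The constant $\kappa\in\K$ depends on neither $S$ nor $\bm z$. To compute it, take $S=(2^N)$ and $z_i=x_i$ for $1\leq i\leq N$. No vertex weight or scattering factor has a pole there.

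At $z=x$ we have $W(0,2;2,0)=1$ and $W(0,2;1,1)=W(0,2;0,2)=0$. So both paths turn upward at the bottom left vertex of \eqref{F-picture}. The rest of the first column then has weights $W(2,2;2,2)=1$, and the rest of the first row has weights $W(0,0;0,0)=1$. Repeating this along the diagonal gives $F_S=1$.

On the other side, $\phi_\ell(x_i)$ contains the factor $a_{x_i}(z_i)=0$ whenever $\ell>i$. By Lemma \ref{lem:rows}(a), only lower triangular $\sigma$ contribute to $\Sigma_S$. The row and column sums then force $\sigma(i)=2e_i$ for all $i$. By \eqref{one-row} and case (i) of \eqref{Delta},
\[
\Sigma_S=\prod_{i<j}\frac{(x_j-q^2x_i)(x_j-q^3x_i)}{(x_j-x_i)(x_j-qx_i)}\,W_{x_i/x_j}(0,2;0,2)=1.
\]
Hence $\kappa=1$.
\end{proof}

\begin{rmk}
The symmetry of $F_S$ in $(x_1,\dots,x_N)$ was not used, and follows from \eqref{main}.
\end{rmk}

\section{Symmetric form of the column operators}\label{sec:basis}

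The twisted columns of \cite{GGW24} are invariant under simultaneous permutation of the rows and of the $x_i$. A rescaling of our eigenbasis puts the actual columns in a form with the same property.

\begin{prop}
There is a basis, independent of $z$ and indexed by admissible sets, in which
\[
\bra IT_k(z)\ket J=\omega_{I\setminus J}(z)\,\alpha_J(z)\prod_{u\in I\setminus J}\ \prod_{w\in J}\zeta(u,w)
\]
if $J\subseteq I$ and $|I\setminus J|=k$, and all other entries vanish. Here
\[
\omega_\varnothing(z)=1,\qquad \omega_{\{u\}}(z)=b_u(z),\qquad \omega_{\{u,v\}}(z)=\xi(u,v;z)b_u(z)b_v(z).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:order} to an ordering of $I$ that ends with the increasing ordering of $J$. For $I=J\sqcup\{u\}$ and $I=J\sqcup\{u,v\}$ respectively, this gives
\[
\lambda_J\bra IE_u\ket J=\lambda_I\prod_{w\in J}\zeta(u,w),\qquad
\lambda_J\bra IE_uE_v\ket J=\lambda_I\,\zeta(u,v)\prod_{w\in J}\zeta(u,w)\zeta(v,w).
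\]
Since $J$ is admissible and $u\notin J$, no factor $\zeta(u,w)$ vanishes. So $\lambda_J=0$ would imply $\lambda_{J\sqcup\{u\}}=0$, and eventually $\lambda_\X=0$, contradicting $\kappa=1$. We may therefore pass to the basis $\lambda_J\ket J$, in which \eqref{BE} and \eqref{CE} become the stated formulas.
\end{proof}

\appendix

\section{Comparison with the standard $R$-matrix}\label{app}

Let $\mathsf R(t)$ be the Izergin--Korepin matrix as displayed in \cite[Section 2]{Q+17}, with additive spectral parameter $t$, crossing parameter $\eta$ and states $1,2,3$. Put $e^t=x/z$, $q=-e^{2\eta}$ and $g=(1-q)e^{-\eta}$. The weights of Section \ref{ssec:weights} are
\[
W_{z/x}(i,j;k,\ell)=(-q)^{i-\ell}\,g^{(\bm 1_{k=1}+\bm 1_{\ell=1}-\bm 1_{i=1}-\bm 1_{j=1})/2}\,
\frac{\bra{3-j,3-i}\mathsf R(t)\ket{3-\ell,3-k}}{\sinh(t-5\eta)+\sinh\eta}.
\]
The denominator is a scalar, and the power of $g$ is the same diagonal change of basis on every line. By conservation, the factors $(-q)^{i-\ell}$ multiply each configuration on either side of \eqref{YBE} by the same power of $-q$, determined by the external states. Hence \eqref{YBE} is equivalent to the Yang--Baxter equation for $\mathsf R$.

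\begin{thebibliography}{GGW24}

\bibitem[BNW89]{BNW89} M.~T. Batchelor, B.~Nienhuis and S.~O. Warnaar, \emph{Bethe-ansatz results for a solvable $O(n)$ model on the square lattice}, Phys. Rev. Lett. \textbf{62} (1989), 2425--2428.

\bibitem[Bor17]{Bor17} A.~Borodin, \emph{On a family of symmetric rational functions}, Adv. Math. \textbf{306} (2017), 973--1018.

\bibitem[DF93]{DF93} J.~Ding and I.~B. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.

\bibitem[Dri88]{Dri88} V.~G. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[GGW24]{GGW24} A.~Garbali, W.~Guo and M.~Wheeler, \emph{Rational symmetric functions from the Izergin--Korepin 19-vertex model}, arXiv:2412.18085.

\bibitem[IK81]{IK81} A.~G. Izergin and V.~E. Korepin, \emph{The inverse scattering method approach to the quantum Shabat--Mikhailov model}, Comm. Math. Phys. \textbf{79} (1981), 303--316.

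\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[Kor82]{Kor82} V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem[KS10]{KS10} S.~Khoroshkin and A.~Shapiro, \emph{Weight function for the quantum affine algebra $U_q(A_2^{(2)})$}, arXiv:1009.1933.

\bibitem[LS99]{LS99} A.~Lima-Santos, \emph{Bethe Ans\"atze for 19-vertex models}, J. Phys. A \textbf{32} (1999); arXiv:hep-th/9807219.

\bibitem[MS96]{MS96} J.~M. Maillet and J.~Sanchez de Santos, \emph{Drinfel'd twists and algebraic Bethe ansatz}, arXiv:q-alg/9612012.

\bibitem[MY14]{MY14} E.~Mukhin and C.~A.~S. Young, \emph{Affinization of category $\mathcal O$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.

\bibitem[Ovc10]{Ovc10} A.~A. Ovchinnikov, \emph{Coordinate space wave function from the algebraic Bethe ansatz for the inhomogeneous six-vertex model}, arXiv:1001.2672.

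\bibitem[Q+17]{Q+17} Y.~Qiao, X.~Zhang, K.~Hao, J.~Cao, G.-L. Li, W.-L. Yang and K.~Shi, \emph{A convenient basis for the Izergin--Korepin model}, arXiv:1705.08114.

\bibitem[Sha10]{Sha10} A.~Shapiro, \emph{Three realizations of quantum affine algebra $U_q(A_2^{(2)})$}, arXiv:1009.1932.

\bibitem[WZ16]{WZ16} M.~Wheeler and P.~Zinn-Justin, \emph{Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons}, Adv. Math. \textbf{299} (2016), 543--600.

\end{thebibliography}

\end{document}
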